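\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bb}{{\bf b}}
\newcommand{\head}[1]{\vspace{0.1in}\noindent{\bf #1}}

\begin{document}

\title{Non-existence of Anisotropic and Single-Scale Blow-up for the
3D Axi-symmetric Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shape of a potential singularity of the 3D axisymmetric
Navier-Stokes equations with swirl, with no assumption on its blow-up rate.
We prove that a singularity cannot be anisotropic: the ratio of the radial
and axial length scales of $\omega^\theta/r$ cannot stay small, or large, by
more than a logarithmic factor. We then prove that a solution which collapses
with a compact profile of bounded axial variation has a bounded Reynolds
number, whatever the scaling laws and the motion of the center. For isotropic
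asymptotically self-similar collapse we reach the same conclusion while
allowing any bounded boundary layer along the axis. Under a decay or a timing
condition, such solutions are regular. The only assumption on the swirl is
that $ru^\theta$ is bounded initially.
\end{abstract}

\section{Introduction.}

It is not known whether smooth axisymmetric data with finite energy can lead
to a singularity of the 3D Navier-Stokes equations. Blow-up with a smooth force
has recently been announced \cite{OAI,LR}. That solution has a strongly
anisotropic core, but it is not axisymmetric. Under exact axial symmetry the
quantity $\Gamma=ru^\theta$ obeys a maximum principle, and one expects this to
restrict the shape of a singularity.

Hou, Lei and Li \cite{HLL} proved global regularity for a family of large
anisotropic data. Their aim was to learn whether a locally anisotropic blow-up
is possible. In this paper we answer that question for the blow-up itself,
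starting from general data. Let $\omega_1=\omega^\theta/r$, let $T$ be the
potential blow-up time, and write
\begin{equation}\label{ansatz}
\omega_1(r,z,t)=M(t)\,W\Big(\frac{r}{R(t)},\frac{z-Z(t)}{H(t)},t\Big),
\qquad \kappa(t)=MR^2H .
\end{equation}
Here $R$ and $H$ are the radial and axial lengths. The number $\kappa$ measures
the circulation of the meridional flow, so it is a Reynolds number. Leray's
scaling has $R=H=\sqrt{T-t}$ and $\kappa=1$. It can fail in two ways: the
aspect ratio $R/H$ may degenerate, or $\kappa$ may be unbounded. We prove three
results.
\begin{enumerate}
\item If $\|\partial_z\omega_1\|_{L^2}/\|\partial_r\omega_1\|_{L^2}$, or its
reciprocal, stays below a negative power of the logarithm of the size of the
solution, then there is no blow-up (Theorem 1). No profile is assumed.
\item If $R$ and $H$ are non-increasing, and $W$ stays in a compact subset of
$H^1\setminus\{0\}$ and has bounded variation in $z$, then $\kappa$ is bounded.
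More precisely, $\kappa$ can be unbounded only if a fixed part of
$\int|\nabla W|^2$ concentrates in a layer of width $\kappa^{-1/2}$ around the
axis (Theorem 2).
\item If $R=H$ is non-increasing, the rescaled velocity and $W$ are bounded,
and $W$ converges away from the axis to a nontrivial decaying $C^1$ profile,
then $\kappa$ is bounded, even if such a layer is present (Theorem 3).
\end{enumerate}

Self-similar blow-up with Leray's scaling was excluded by Necas, Ruzicka and
Sverak \cite{NRS} and Tsai \cite{Tsai}, and asymptotic versions were excluded
in \cite{HL07,Chae}. For axisymmetric flows, blow-up at the scaling invariant
rate (Type I) is ruled out in \cite{CSTY,KNSS,SS}; see \cite{Zhang} for a
one-sided version. Much less is known beyond that rate. Seregin \cite{Ser}
studied Type II scenarios under weighted energy bounds. The work closest to ours
is that of Constantin, Ignatova and Vicol. In \cite{CIV1} they prove regularity
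if $|\bu|\le C\ell/(T-t)$ and $|\nabla^2\bu|\le C/((T-t)\ell)$ at a length
$\ell(t)\gg\sqrt{T-t}$. In \cite{CIV2} they treat pointwise anisotropic Type II
bounds. Their results are local and use only upper bounds, so ours do not
contain them. On the other hand, their bounds prescribe the rate. For instance,
those of \cite{CIV1} give $|\nabla\bu|\le C/(T-t)$, so the fluid turns over a
bounded number of times while $T-t$ is halved. We impose no relation between
the solution and $T-t$ in order to bound $\kappa$.

We would like to explain why this matters. Seregin and the authors of
\cite{CIV1} observed that a bounded $\Gamma$ disappears under an Euler scaling.
This controls the swirl for a bounded number of turnovers. But a structure with
Reynolds number $\kappa$ can live for $\kappa$ turnovers, as a travelling vortex
ring does. It can then compress the swirl into a core of radius
$R\kappa^{-1/2}$, where the swirl term is as large as the transport terms. Its
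accumulated effect is of the same order as the viscous dissipation, with a
factor $\|\Gamma\|_{L^\infty}^2$ that is not small. Our main new tool is an
enstrophy with a radial weight $w$ which vanishes in this core and satisfies
$\int(w-1)\,r\,dr=0$. The first property removes the swirl term. The second
cancels the leading part of the flux across the edge of the core (Lemma 4).

The proof of Theorem 1 uses the pair $(\omega^r/r,\omega^\theta/r)$ of
Chen-Fang-Zhang \cite{CFZ} and Lei-Zhang \cite{LZ}, a logarithmic Hardy
inequality as in Wei \cite{Wei}, and a trace estimate of Palasek \cite{Pal}.
These authors assume that $\Gamma$ is logarithmically small near the axis. We
observe that the two coupling terms in their estimates involve different
derivatives of $\omega_1$, so that anisotropy can replace the smallness of
$\Gamma$.

We do not prove global regularity for general axisymmetric data, which is the
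case $\delta=0$ of \cite{HLL}. Remark 4 describes the scenarios that remain.

Section 2 contains the equations and the known results that we use. In
Section 3 we prove five lemmas. The main results are stated and proved in
Section 4.

\section{Formulation}

We consider the Cauchy problem
\begin{equation}\label{nse}
\bu_t+(\bu\cdot\nabla)\bu=-\nabla p+\Delta\bu,\qquad \nabla\cdot\bu=0,
\qquad \bu|_{t=0}=\bu_0,
\end{equation}
in $\R^3$. Throughout the paper $\bu_0$ is axisymmetric, belongs to $H^k$ for
all $k$, and satisfies
\[
G:=\|ru_0^\theta\|_{L^\infty}<\infty .
\]
We assume $G>0$, since flows without swirl are globally regular. The solution
is the strong solution on a finite interval $[0,T)$. We say that it {\it blows
up at $T$} if it cannot be continued past $T$. We write
\[
\bu=\bb+u^\theta{\bf e}_\theta,\qquad \bb=v^r{\bf e}_r+v^z{\bf e}_z,
\]
and, following \cite{HL08,HLL,CFZ}, we set
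\[
\Gamma=ru^\theta,\quad u_1=\frac{u^\theta}{r},\quad
\omega_1=\frac{\omega^\theta}{r},\quad J=\frac{\omega^r}{r}=-u_{1z},\quad
V=\frac{v^r}{r}.
\]
These functions are smooth in $\R^3$, and they satisfy
\begin{align}
\Gamma_t+\bb\cdot\nabla\Gamma&=\Delta\Gamma-\frac2r\Gamma_r,\label{eq-G}\\
\omega_{1t}+\bb\cdot\nabla\omega_1&=\Delta\omega_1+\frac2r\omega_{1r}
+(u_1^2)_z,\label{eq-w}\\
J_t+\bb\cdot\nabla J&=\Delta J+\frac2rJ_r+\frac1r(\Gamma_rV_z-\Gamma_zV_r).
\label{eq-J}
\end{align}
By the maximum principle, $|\Gamma|\le G$ for all time \cite{CL}.

Integrals and volumes are taken with respect to $dx=r\,dr\,dz$. We write
$\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_{L^2_z}$ for the $L^2$ norm in $z$
at fixed $r$. The letters $C,c$ denote absolute constants unless we say
otherwise. Let $E(t)=\|\omega_1(t)\|^2$. Equation (\ref{eq-w}) gives
\begin{equation}\label{enstrophy}
E'+2\|\nabla\omega_1\|^2\le-2\int u_1^2\,\omega_{1z}\,dx
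=-4\int u_1J\omega_1\,dx .
\end{equation}
We use the following elliptic estimates, which go back to \cite{HLL} (see
\cite{Wei,Pal} for the whole space):
\begin{equation}\label{ell}
\|\nabla V\|\le C\|\omega_1\|,\qquad
\|\nabla^2V\|+\|V_r/r\|\le C\|\omega_{1z}\|.
\end{equation}
By the inequalities of Agmon and Morrey, they imply
\begin{equation}\label{agmon}
\|V\|_{L^\infty}\le C\|\omega_1\|^{1/2}\|\omega_{1z}\|^{1/2},\qquad
|V(x)-V(y)|\le C|x-y|^{1/2}\|\omega_{1z}\|.
\end{equation}
They also imply Palasek's trace estimate \cite{Pal},
\begin{equation}\label{trace}
\sup_{r>0}\|V_z(r,\cdot)\|_{L^2_z}\le C\|\omega_{1z}\|,
\end{equation}
by the Fourier transform and the identity
$\int_{\R^2}k^2(|\xi|^2+k^2)^{-2}d\xi=\pi$.

Finally, we recall the Type I theorems. There is no blow-up at $T$ if, for $t$
near $T$, one of the bounds
\begin{equation}\label{typeI}
r|\bu|\le C_*\qquad\mbox{or}\qquad |\bb|\le C_*(T-t)^{-1/2}
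\end{equation}
holds with some finite $C_*$. The first case is in \cite{CSTY,KNSS}. The second
is the local theorem of \cite{SS}, combined with the fact that blow-up of a
finite energy solution produces a singular point on the axis \cite{CKN}.

\section{Some Useful Estimates near the Symmetry Axis}

We first show that $\omega_1$ controls the solution polynomially. Let
\[
m(t)=e+\sup_{0\le s\le t}\|\omega_1(s)\|.
\]

\head{Lemma 1.} {\it There is an absolute constant $C_1\geq 1$ such that
\[
\|\nabla\bu(t)\|_{L^\infty}+\|\nabla^2\bu(t)\|\le C(\bu_0,T)\,m(t)^{C_1}.
\]
In particular, $m(t)\to\infty$ if the solution blows up at $T$.}

\head{Proof of Lemma 1.} In this proof the constants may depend on $\bu_0$ and
$T$. We work on $[0,t]$ and write $m=m(t)$. By (\ref{ell}),
$\|V\|_{L^6}\le Cm$. Let $h=(u^\theta)^2$. The equation for $u^\theta$ and
interpolation give
\[
\frac14\frac{d}{dt}\|h\|^2+\frac34\|\nabla h\|^2+\Big\|\frac hr\Big\|^2
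\le\|V\|_{L^6}\|u^\theta\|_{L^{24/5}}^4
\le Cm\|\bu_0\|^{6/5}\|\nabla h\|^{7/5}.
\]
Hence $\sup\|h\|^2+\int\|h/r\|^2dt\le Cm^{10/3}$. The equation for
$\omega^\theta$ gives
\[
\frac12\frac{d}{dt}\|\omega^\theta\|^2+\|\nabla\omega^\theta\|^2
\le Cm\|\omega^\theta\|^{3/2}\|\nabla\omega^\theta\|^{1/2}
+\Big\|\frac hr\Big\|\,\|\nabla\omega^\theta\|.
\]
Since $\int\|\nabla\bu\|^2dt\le C$, we get
$\sup\|\omega^\theta\|^2\le Cm^{10/3}$. Thus $\|\bu\|_{L^4}$ is bounded by a
power of $m$. By the $L^4$ theory of mild solutions \cite{Kato}, so are
$\|\bu\|_{L^\infty}$ and $\|\nabla\bu\|_{L^\infty}$. We finish by integrating,
one after the other, the standard inequalities
\begin{align*}
\frac{d}{dt}\|\nabla\bu\|^2+\|\nabla^2\bu\|^2
&\le C\|\bu\|_{L^\infty}^2\|\nabla\bu\|^2,\\
\frac{d}{dt}\|\nabla^2\bu\|^2&\le C\|\nabla\bu\|_{L^\infty}\|\nabla^2\bu\|^2 .
\end{align*}
This proves Lemma 1.

\vspace{0.1in}
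Next we compare $\Gamma$ with the profile of the Burgers vortex.

\head{Lemma 2.} {\it Let $t_a<t_b<T$. Suppose that
$\lambda\ge\|u_1(t_a)\|_{L^\infty}/G$ and that $|V|\le\lambda$ on $[t_a,t_b]$.
Then}
\begin{equation}\label{core}
|\Gamma|\le2G\min\{1,\lambda r^2\}\qquad\mbox{\it on }[t_a,t_b].
\end{equation}

\head{Proof of Lemma 2.} The function $\Theta=2G(1-e^{-\lambda r^2})$ satisfies
\[
\bb\cdot\nabla\Theta-\Delta\Theta+\frac2r\Theta_r
=4G\lambda r^2e^{-\lambda r^2}(V+2\lambda)\ge0 .
\]
At time $t_a$ we have $|\Gamma|\le G\min\{1,\lambda r^2\}\le\Theta$. Both
functions are bounded and vanish on the axis. The comparison principle for
(\ref{eq-G}) in $\{r>0\}$ gives $|\Gamma|\le\Theta$, and (\ref{core}) follows.

\vspace{0.1in}
The estimates in the next lemma are essentially those of \cite{Wei,Pal}. The
point for us is that (\ref{log1}) involves $\omega_{1r}$, while (\ref{log2})
involves $\omega_{1z}$.

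\head{Lemma 3.} {\it At any time when (\ref{core}) holds with $\lambda=e^N$,
$N\ge2$, we have}
\begin{align}
E'+2\|\nabla\omega_1\|^2&\le CGN^2\big(\|J_r\|+\|J\|\big)
\big(\|\omega_{1r}\|+\|\omega_1\|\big),\label{log1}\\
\frac{d}{dt}\|J\|^2+\|\nabla J\|^2&\le CG^2\big(N\|\omega_{1z}\|^2
+\|\omega_1\|^2\big).\label{log2}
\end{align}

\head{Proof of Lemma 3.} Let $h$ be $J$ or $\omega_1$. Choose $r'\in(1,2)$ with
$\|h(r',\cdot)\|_{L^2_z}\le C\|h\|$, and integrate $h_r$ from $r$ to $r'$. We
obtain
\[
\|h(r,\cdot)\|_{L^2_z}^2\le C\ln\frac2r\,\|h_r\|^2+C\|h\|^2,\qquad 0<r\le1 .
\]
Since $\int_0^1\min\{1,\lambda r^2\}\ln\frac2r\,\frac{dr}{r}\le CN^2$, and
$|u_1|\le G$ for $r\ge1$, it follows that
\[
\int|u_1|h^2dx\le CGN^2(\|h_r\|^2+\|h\|^2).
\]
Now (\ref{log1}) follows from (\ref{enstrophy}) and the Cauchy-Schwarz
inequality.

Multiplying (\ref{eq-J}) by $J$ and integrating by parts, we get
\[
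\frac12\frac{d}{dt}\|J\|^2+\|\nabla J\|^2
\le\iint\Gamma\,(J_zV_r-J_rV_z)\,dr\,dz .
\]
By (\ref{ell}), the first term is at most $CG\|J_z\|\|\omega_{1z}\|$, and the
part $r\ge1$ of the second term is at most $CG\|J_r\|\|\omega_1\|$. By
(\ref{trace}), the part $r\le1$ is at most
\[
CG\|J_r\|\,\|\omega_{1z}\|
\Big(\int_0^1\min\{1,\lambda r^2\}^2\frac{dr}{r}\Big)^{1/2}
\le CGN^{1/2}\|J_r\|\,\|\omega_{1z}\|.
\]
Young's inequality gives (\ref{log2}).

\vspace{0.1in}
We now come to the weighted estimate. Fix a smooth function $w_0\ge0$ on
$[0,\infty)$ such that
\begin{equation}\label{weight}
w_0=0\ \mbox{ on }[0,1],\qquad w_0=1\ \mbox{ on }[4,\infty),\qquad
\int_0^\infty(w_0(s)-1)\,s\,ds=0 .
\end{equation}
Such a function is obtained by adding a bump to an ordinary cutoff. For a
constant $\eta>0$ let $w(r)=w_0(r/\eta)$, and define
\[
E_\eta(t)=\int w\,\omega_1^2\,dx,\qquad
S(t)=\sup_{s>0}\frac1{s^2}\int_{r<s}|\omega_{1z}|\,dx .
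\]

\head{Lemma 4.} {\it We have
$|E_\eta-E|\le C\eta\|\omega_1\|\|\omega_{1r}\|$. Moreover, there is an
absolute constant $c_0>0$ such that, whenever
$\eta^{5/2}\|\omega_{1z}\|\le c_0$,}
\begin{equation}\label{key}
E_\eta'+2\|\nabla\omega_1\|^2\le
C\big(1+\eta^2\|V\|_{L^\infty}\big)^2\int_{r<4\eta}|\nabla\omega_1|^2dx
+\frac{CG^2S}{\eta^2}.
\end{equation}

\head{Proof of Lemma 4.} Integrating $(\omega_1^2)_r$ from $r$ to $\infty$
gives $r\|\omega_1(r,\cdot)\|_{L^2_z}^2\le2\|\omega_1\|\|\omega_{1r}\|$. We
integrate this over $0<r<4\eta$ to get the first assertion.

Multiply (\ref{eq-w}) by $2w\omega_1$ and integrate. Since $\bb$ is divergence
free, we obtain
\begin{align*}
E_\eta'+2\int w|\nabla\omega_1|^2dx
&=\int\omega_1^2\Big(w_{rr}-\frac{w_r}{r}\Big)dx+\int\omega_1^2\,V\,rw_r\,dx\\
&\quad-2\int wu_1^2\,\omega_{1z}\,dx=:I_1+I_2+I_3 .
\end{align*}
The integrands of $I_1$ and $I_2$ are supported in $\eta\le r\le4\eta$. By
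(\ref{weight}),
\begin{equation}\label{moments}
\int_0^\infty\Big(w_{rr}-\frac{w_r}{r}\Big)r\,dr=-2,\qquad
\int_0^\infty rw_r\;r\,dr=0 .
\end{equation}
Let
\[
f(z)=\omega_1(\eta,z),\qquad a=\|f\|_{L^2_z},\qquad
d=\|\omega_{1r}\|_{L^2(\eta<r<4\eta)}.
\]
For $\eta\le r\le4\eta$ we have $\|\omega_1(r,\cdot)-f\|_{L^2_z}\le Cd$, and
therefore
\[
\int|\omega_1^2(r,z)-f^2(z)|\,dz\le Cd(a+d).
\]
The first identity in (\ref{moments}) then gives
\[
I_1\le-2a^2+Cd(a+d).
\]
To estimate $I_2$ we write
\[
\omega_1^2V=f^2V(\eta,z)+f^2\big(V-V(\eta,z)\big)+(\omega_1^2-f^2)V .
\]
The first term is independent of $r$, so it contributes nothing by the second
identity in (\ref{moments}). Using (\ref{agmon}) for the second term, we get
\[
I_2\le C\eta^{5/2}\|\omega_{1z}\|\,a^2+C\eta^2\|V\|_{L^\infty}\,d(a+d).
\]
If $c_0$ is small, the first term on the right is at most $a^2$. Hence
\[
I_1+I_2\le-a^2+C(1+\eta^2\|V\|_{L^\infty})\,d(a+d)
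\le C(1+\eta^2\|V\|_{L^\infty})^2d^2 .
\]
For $I_3$ we use only $|u_1|\le G/r^2$ and a dyadic decomposition in $r$:
\[
|I_3|\le CG^2\sum_{j\ge0}(2^j\eta)^{-4}(2^{j+1}\eta)^2S\le CG^2S\eta^{-2}.
\]
Since $w=1$ for $r\ge4\eta$, this proves (\ref{key}).

\vspace{0.1in}
The last lemma shows that a profile with a large Reynolds number cannot grow if
its peak is separated from the axis.

\head{Lemma 5.} {\it Let $\ell(t)>0$ be continuous and non-increasing on
$[t_*,T)$, and let $A(t)=\sup_{r\ge\ell(t)}|\omega_1|$. Suppose that, for some
$\theta\in(0,1)$ and $Q<\infty$,
\[
|\omega_1|\le\theta A\ \mbox{ on }\{r=\ell\},\qquad
\big|\{r\ge\ell,\ |\omega_1|>\theta A\}\big|\le Q\ell^3 .
\]
Then $A\ell^3$ is bounded on $[t_*,T)$.}

\head{Proof of Lemma 5.} Suppose that $A\ell^3$ reaches a value
$K>2A(t_*)\ell(t_*)^3$, for the first time at $t_1$. Write $A_1,\ell_1$ for the
values at $t_1$. Since $\ell$ is non-increasing, $A\le A_1$ on $[t_*,t_1]$ and
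$A(t_*)<A_1/2$. Let $k_0=(1+\theta)A_1/2$, and let $t_0$ be the last time
before $t_1$ at which $A=k_0$. On $[t_0,t_1]$ we have
$\ell_1^3\le\ell^3\le2\ell_1^3$.

For $k\ge k_0$, let $h=(\omega_1-k)_+$ in $\{r>\ell(t)\}$ and $h=0$ elsewhere.
This function vanishes near the cylinder $r=\ell(t)$ and at time $t_0$. Let
$\mu(k)=\sup_{[t_0,t_1]}|\{h>0\}|$, so that $\mu(k_0)\le2Q\ell_1^3$. Testing
(\ref{eq-w}) with $h$, we get
\[
\frac{d}{dt}\|h\|^2+2\|\nabla h\|^2=-2\int u_1^2h_z\,dx
\le\|\nabla h\|^2+G^4\ell_1^{-8}\mu(k).
\]
The Sobolev inequality gives $\|h\|^2\le C\mu(k)^{2/3}\|\nabla h\|^2$. Hence
$\|h\|^2\le CG^4\ell_1^{-8}\mu(k)^{5/3}$ on $[t_0,t_1]$, and
\[
(k'-k)^2\mu(k')\le CG^4\ell_1^{-8}\mu(k)^{5/3},\qquad k'>k\ge k_0 .
\]
By Stampacchia's iteration \cite{Sta}, $\mu$ vanishes at
$k_0+CG^2\ell_1^{-4}\mu(k_0)^{1/3}$. The same argument applies to $-\omega_1$.
Thus $A_1-k_0\le CG^2Q^{1/3}\ell_1^{-3}$, that is,
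$K\le CG^2Q^{1/3}/(1-\theta)$. This proves Lemma 5.

\section{The main results and their proofs}

Our first theorem excludes anisotropic blow-up.

\head{Theorem 1.} {\it There is an absolute constant $c_1>0$ with the following
property. Let $\sigma(t)=c_1G^{-2}(\ln m(t))^{-5/2}$. Suppose that either
\begin{equation}\label{needle}
\|\partial_z\omega_1\|\le\sigma(t)\|\partial_r\omega_1\|
\quad\mbox{for all $t$ near $T$,}
\end{equation}
or
\begin{equation}\label{pancake}
\|\partial_r\omega_1\|\le\sigma(t)\|\partial_z\omega_1\|
\quad\mbox{for all $t$ near $T$.}
\end{equation}
Then the solution does not blow up at $T$.}

\vspace{0.1in}
In the next two theorems $W$ and $\kappa$ are defined by (\ref{ansatz}) on an
interval $[t_*,T)$, and the variables of $W$ are called $(\rho,\zeta)$. The
lengths $R,H$ are positive, continuous and non-increasing. The amplitude $M$ is
positive and continuous. The center $Z$ is arbitrary. We call $t>t_*$ a {\it
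record time} if $E(t)=\max_{[t_*,t]}E$.

\head{Theorem 2.} {\it Assume that, for some $Q\ge1$ and all $t\in[t_*,T)$,
\begin{equation}\label{H1}
\|W\|=1,\qquad Q^{-1}\le\|W_\rho\|\le Q,\qquad Q^{-1}\le\|W_\zeta\|\le Q,
\end{equation}
\begin{equation}\label{H2}
\int_{\rho<s}|W_\zeta|\,\rho\,d\rho\,d\zeta\le Qs^2\quad\mbox{for all }s>0 .
\end{equation}

(a) If the solution blows up at $T$, then at all record times close to $T$,
\[
\frac RH+\frac HR\le CG^2Q^{7/2}.
\]

(b) There is a constant $K=K(G,Q)$ such that, if $\kappa$ is unbounded, then
along a sequence $t_n\to T$ we have $\kappa\to\infty$ and
\begin{equation}\label{layer}
\int_{\rho<K\kappa^{-1/2}}|\nabla W|^2\rho\,d\rho\,d\zeta\ge\frac1K .
\end{equation}

(c) If the profiles $W(t)$ form a precompact subset of $H^1$, then $\kappa$ is
bounded.}

\head{Theorem 3.} {\it Let $H=R$, and assume that $|W|\le Q$ and
$|\bb|\le QMR^2$. Assume that, as $t\to T$, $W(t)\to W_*$ uniformly on
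$\{\rho\ge s\}$ for every $s>0$. Here $W_*\in C^1(\R^3)$ is not identically
zero, has a bounded gradient, and tends to zero at infinity. Then $\kappa$ is
bounded.}

\head{Corollary 1.} {\it In the setting of Theorem 2(c) or Theorem 3, the
solution does not blow up at $T$ if, for some finite $C_*$, either
\[
r|\bb|\le C_*(1+\kappa),
\]
or
\[
R|\bb|\le C_*(1+\kappa)\quad\mbox{and}\quad T-t\le C_*R^2 .
\]}

\noindent Indeed, $\kappa$ and $\Gamma$ are bounded, so one of the bounds
(\ref{typeI}) holds. The first alternative says that the velocity profile
decays like $1/\rho$. The second says that it is bounded, and that the radius
is not much smaller than the parabolic length.

\head{Remark 1.} The anisotropic scalings proposed in \cite{HLL} have
$(R,H)=(1,\epsilon)$ or $(\epsilon^{1-\delta},\epsilon)$, with an amplitude
that is a power of $1/\epsilon$. Let $\epsilon=\epsilon(t)$ decrease to zero in
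any way, and let the profile satisfy (\ref{H1}). Then (\ref{pancake}) holds, so
no blow-up occurs, for any $\delta>0$ and any size of the swirl. The opposite
anisotropy is covered by (\ref{needle}).

\head{Remark 2.} If the profiles stay in a compact subset of
$H^1\setminus\{0\}$, then (\ref{H1}) holds after $M$ is normalized. Thus
Theorem 2 covers self-similar, discretely self-similar and modulated collapse,
provided that the profile has uniformly bounded variation on lines parallel to
the axis. For power laws $R=(T-t)^\alpha$, $H=(T-t)^\beta$, $M=(T-t)^{-\gamma}$
with $\alpha,\beta\geq 0$, blow-up requires $\alpha=\beta$ and
$\gamma\le3\alpha$.

\head{Remark 3.} Since $R/H+H/R\ge2$, part (a) shows that there is no blow-up
under (\ref{H1})-(\ref{H2}) if $\|ru_0^\theta\|_{L^\infty}\le cQ^{-7/4}$. This
threshold does not depend on the size of the solution. For general solutions,
the thresholds of \cite{Wei,Pal} depend logarithmically on the size of the data.

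\head{Remark 4.} Our theorems do not exclude the following: a singularity that
is isotropic up to logarithms and has no profile; an isotropic profile with
unbounded $\kappa$ that never converges and carries the layer (\ref{layer});
and a collapse with bounded $\kappa$ for which both conditions of Corollary 1
fail. We also need $R$ and $H$ to be monotone in Theorems 2 and 3.

\head{Proof of Theorem 1.} Suppose that the solution blows up, so that
$m(t)\to\infty$. Let $L$ be large. Let $t_0$ and $t_1$ be the first times at
which $m=L$ and $m=L^{C_1+1}$. For large $L$, the hypothesis holds on
$[t_0,t_1]$. We have $|V|\le|\nabla\bu|$ and $|J|\le C|\nabla^2\bu|$. By Lemmas
1 and 2, (\ref{core}) holds on $[0,t_1]$ with $\lambda=e^N$ and $N=C_2\ln L$,
where $C_2$ is an absolute constant. Moreover,
\begin{equation}\label{start}
\|\omega_1(t_0)\|+\|J(t_0)\|\le C(\bu_0,T)L^{C_1}.
\end{equation}

Let $\sigma_0=\sigma(t_0)=c_1C_2^{5/2}G^{-2}N^{-5/2}$, which is less than one
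for large $L$. Put $X=\|\nabla\omega_1\|$, $Y=\|\nabla J\|$ and
$P=\|\nabla\bu\|$. On $[t_0,t_1]$ we have
\[
\|\omega_{1r}\|\le\alpha_rX,\qquad \|\omega_{1z}\|\le\alpha_zX,
\]
where $(\alpha_r,\alpha_z)=(1,\sigma_0)$ under (\ref{needle}) and
$(\alpha_r,\alpha_z)=(\sigma_0,1)$ under (\ref{pancake}). In both cases
$\alpha_r\alpha_z=\sigma_0$.

An integration by parts in $r$ gives $\|h\|^2\le\|rh\|\|h_r\|$. Since
$r\omega_1$ and $rJ$ are components of the vorticity, we deduce
\[
\|J\|\le Y+CP,\qquad \|\omega_1\|\le\sigma_0X+CP/\sigma_0 .
\]
Lemma 3 and Young's inequality now yield
\begin{align*}
E'+2X^2&\le CGN^2(Y+P)(\alpha_rX+P/\sigma_0)\\
&\le X^2+C_3G^2N^4\alpha_r^2(Y^2+P^2)+\sigma_0^{-4}P^2,\\
\frac{d}{dt}\|J\|^2+Y^2&\le CG^2N\alpha_z^2X^2+CG^2\sigma_0^{-2}P^2 .
\end{align*}
Multiply the last inequality by $\mu=C_3G^2N^4\alpha_r^2$ and add. We obtain
\[
\frac{d}{dt}\big(E+\mu\|J\|^2\big)+X^2
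\le C_4G^4N^5\sigma_0^2X^2+C(G)N^{10}P^2 .
\]
Now $C_4G^4N^5\sigma_0^2=C_4C_2^5c_1^2$, and we choose $c_1$ so that this
equals one. By the energy inequality and (\ref{start}),
\[
\sup_{[t_0,t_1]}E\le C(\bu_0,T)(\ln L)^{10}L^{2C_1}.
\]
But $E(t_1)^{1/2}=L^{C_1+1}-e$. This is a contradiction for large $L$, and
Theorem 1 is proved.

\head{Proof of Theorem 2.} Let $q=R/H$ and $D=M^2H(1+q^2)$. A change of
variables in (\ref{H1})-(\ref{H2}) gives
\begin{equation}\label{sizes}
E=M^2R^2H,\qquad \kappa^2=ER^2H,\qquad
Q^{-2}D\le\|\nabla\omega_1\|^2\le Q^2D,\qquad S\le QM .
\end{equation}
It also gives $\|\omega_{1r}\|\le QE^{1/2}/R$ and
$\|\omega_{1z}\|\le QMRH^{-1/2}$. Hence, by (\ref{agmon}),
\begin{equation}\label{strain}
\|V\|_{L^\infty}\le CQ^{1/2}MR=CQ^{1/2}(E/H)^{1/2}.
\end{equation}

(a) Let $t$ be a record time. Then $E/H$ also attains its maximum over
$[t_*,t]$ at $t$. By Lemma 1, this maximum tends to infinity as $t\to T$. So,
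for $t$ close to $T$, Lemma 2 applies on $[t_*,t]$ with
$\lambda=CQ^{1/2}M(t)R(t)$. Since $E'(t)\ge0$, (\ref{enstrophy}) and a dyadic
decomposition in $r$ give
\[
\|\nabla\omega_1\|^2\le4G^2\int\min\{\lambda^2,r^{-4}\}|\omega_{1z}|\,dx
\le CG^2\lambda S .
\]
By (\ref{sizes}), this implies $Q^{-2}M^2H(1+q^2)\le CG^2Q^{3/2}M^2R$, which is
the assertion.

(b) Let $\kappa_1>2\kappa(t_*)$ be large, and let $t_1$ be the first time at
which $\kappa=\kappa_1$. The subscript $1$ on $E,M,R,H,q,D$ will denote the
value at $t_1$. Since $R^2H$ is non-increasing, we have $E\le E_1$ on
$[t_*,t_1]$ and $E(t_*)<E_1/4$. Let $t_0$ be the last time before $t_1$ at
which $E=E_1/4$. On $[t_0,t_1]$ we have $R^2H=\kappa^2/E\le4R_1^2H_1$. Since
$R$ and $H$ are each non-increasing, it follows that
\[
R_1\le R\le2R_1,\qquad H_1\le H\le4H_1,\qquad \kappa_1/2\le\kappa\le\kappa_1 .
\]
Thus $M$, $q$ and $D$ are comparable to their final values, with absolute
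constants, however long the interval is.

We apply Lemma 4 on $[t_0,t_1]$ with
\[
\eta^2=\frac{K_0^2M_1}{D_1}=\frac{K_0^2R_1^2}{\kappa_1(1+q_1^2)} .
\]
By (\ref{sizes}), we can fix $K_0=K_0(G,Q)$ so large that the last term in
(\ref{key}) is at most $\|\nabla\omega_1\|^2$. With this choice we have
\begin{align*}
\eta^2\|V\|_{L^\infty}&\le CQ^{1/2}K_0^2\frac{q_1}{1+q_1^2}
\le CQ^{1/2}K_0^2,\\
\eta^{5/2}\|\omega_{1z}\|&\le CQK_0^{5/2}\kappa_1^{-1/4}
\frac{q_1^{3/2}}{(1+q_1^2)^{5/4}}\le CQK_0^{5/2}\kappa_1^{-1/4},\\
|E_\eta-E|&\le CQ\frac{\eta}{R_1}E\le CQK_0\kappa_1^{-1/2}E .
\end{align*}
For large $\kappa_1$, the second line shows that (\ref{key}) is valid, and the
third shows that $E_\eta(t_1)>E_\eta(t_0)$. So $E_\eta'(t)>0$ at some
$t\in(t_0,t_1)$. At this time, (\ref{key}) and the first line give
\[
Q^{-2}D\le\|\nabla\omega_1\|^2\le C(G,Q)\int_{r<4\eta}|\nabla\omega_1|^2dx
\le C(G,Q)\,D\int_{\rho<4\eta/R}|\nabla W|^2\rho\,d\rho\,d\zeta .
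\]
Since $4\eta/R\le4K_0\kappa^{-1/2}$, this is (\ref{layer}). We now let
$\kappa_1\to\infty$. The times so obtained tend to $T$, because $\kappa$ is
continuous on $[t_*,T)$.

(c) On a precompact subset of $H^1$, the integral of $|\nabla W|^2$ over
$\{\rho<s\}$ tends to zero uniformly as $s\to0$. Thus (\ref{layer}) cannot hold
with $\kappa\to\infty$. This completes the proof of Theorem 2.

\head{Proof of Theorem 3.} Suppose that $\kappa(t_n)\to\infty$ for some
$t_n\to T$. We first show that $W_*$ must be a steady vortex ring, then that it
vanishes on the axis, and finally we apply Lemma 5.

{\it Step 1.} Write $M_n,R_n,Z_n$ for the values at $t_n$, and let
$\nu_n=1/\kappa(t_n)$. In the variables
\[
y=\frac{x-Z_n{\bf e}_z}{R_n},\qquad s=M_nR_n(t-t_n),
\]
the functions $\Omega_n=\omega_1/M_n$ and $\bb_n=\bb/(M_nR_n^2)$ satisfy
\begin{equation}\label{resc}
\partial_s\Omega_n+\nabla\cdot(\bb_n\Omega_n)
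=\nu_n\Big(\Delta+\frac2\rho\partial_\rho\Big)\Omega_n
+\nu_n^2\frac{\partial_\zeta\Gamma^2}{\rho^4},\qquad
\nabla\times\bb_n=\rho\,\Omega_n{\bf e}_\theta .
\end{equation}
Note that $M_nR_n\to\infty$, so the times with $-1\le s\le0$ tend to $T$. Let
$s_n\in(0,1]$ be the largest number such that $M/M_n\in[\frac12,2]$ and
$R/R_n\le2$ on $[-s_n,0]$. On this interval $|\Omega_n|\le2Q$ and
$|\bb_n|\le8Q$. For $-1\le s<-s_n$ we redefine $\Omega_n(s)=\Omega_n(-s_n)$ and
$\bb_n(s)=0$.

By (\ref{resc}), $\int\Omega_n\varphi\,dy$ is Lipschitz in $s$, uniformly in
$n$, for each test function $\varphi$ supported off the axis. Along a
subsequence, therefore, $\Omega_n(s)\to\Omega(s)$ weak-$*$ for every
$s\in[-1,0]$, and $\bb_n\to\bb_\infty$ weak-$*$ in $L^\infty$. Fix $s$. Every
subsequence has a further subsequence along which the three parameters
$M/M_n$, $R/R_n$ and $(Z-Z_n)/R_n$ converge, the last possibly to $\pm\infty$.
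By the hypothesis on $W$, the convergence of $\Omega_n(s)$ is thus locally
uniform off the axis. The limit is either zero or of the form
\begin{equation}\label{limit}
\Omega(y,s)=a(s)\,W_*\Big(\frac{y-\xi(s){\bf e}_z}{l(s)}\Big),\qquad
\frac12\le a\le2,\quad 1\le l\le2 .
\end{equation}
Also $\Omega(0)=W_*$. We can now pass to the limit in (\ref{resc}) and obtain
\[
\partial_s\Omega+\bb_\infty\cdot\nabla\Omega=0,\qquad
\nabla\cdot\bb_\infty=0 .
\]
Since $\nabla W_*$ and $\bb_\infty$ are bounded, $\Omega$ is Lipschitz in
$(y,s)$, and the equation holds almost everywhere in $\R^3\times(-1,0)$.

Let $F\in C^1(\R)$ vanish near zero. By (\ref{limit}), $\int|F(\Omega)|\,dy$ is
bounded in $s$. The chain rule and a cutoff at infinity show that
$\int F(\Omega)\,dy$ is constant. Hence $\Omega(s)$ has the same distribution
function as $W_*$. So the limit is never zero, and $a=l=1$. Applying this at
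$s=-1$ shows that $s_n=1$ for large $n$. In particular, the second equation in
(\ref{resc}) also passes to the limit on all of $(-1,0)$.

The function $\xi$ is Lipschitz, since
$\frac{d}{ds}\int\zeta F(\Omega)\,dy=\int F(\Omega)\,\bb_\infty\cdot{\bf e}_z\,dy$.
For almost every $s$, the field
${\bf B}(y)=\bb_\infty(y+\xi(s){\bf e}_z,s)-\xi'(s){\bf e}_z$ therefore
satisfies
\begin{equation}\label{steady}
{\bf B}\cdot\nabla W_*=0,\qquad \nabla\cdot{\bf B}=0,\qquad
\nabla\times{\bf B}=\rho W_*{\bf e}_\theta .
\end{equation}
It is axisymmetric without swirl, and it is $C^1$ by elliptic regularity.

{\it Step 2.} We claim that $W_*=0$ on the axis. Otherwise, since $W_*$ tends
to zero at infinity, there is a point of the axis where $W_*\neq0$ and
$\partial_\zeta W_*\ne0$. A neighborhood of this point is filled by level
curves of $W_*$ which are graphs over $\rho$ and end on the axis. The stream
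function $\Psi=\int_0^\rho B^z\rho'\,d\rho'$ vanishes on the axis. By
(\ref{steady}), it is constant along each of these curves. So $\Psi=0$, and
hence ${\bf B}=0$, in this neighborhood. The last equation in (\ref{steady})
then gives $W_*=0$ there, which is a contradiction.

{\it Step 3.} By Step 2, we can choose $s_0>0$ such that
$|W_*|\le\frac14\|W_*\|_{L^\infty}$ for $\rho\le s_0$. Let $\ell=s_0R$ and
$A=\sup_{r\ge\ell}|\omega_1|$. Then $A/M\to\|W_*\|_{L^\infty}$. For $t$ close
to $T$ we have $|\omega_1|\le A/2$ on $\{r=\ell\}$. Moreover, in the variables
of $W$, the set $\{r\ge\ell,\ |\omega_1|>A/2\}$ lies in the bounded set
$\{|W_*|>\frac14\|W_*\|_{L^\infty}\}$. Lemma 5 shows that $A\ell^3$ is bounded.
Hence so is $\kappa=MR^3$, contrary to our assumption. This completes the proof
of Theorem 3.

\end{document}
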